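# Parallel chords and the nonlocal Willmore energy of convex curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giacomin and Schikorra proved that the scaling-invariant nonlocal Willmore energy has a minimizer among convex $C^1$ curves. Döhrer and Dohmen later showed that the minimizer is the circle. We give a one-page proof that the circle is a minimizer: cut the curve by parallel chords and average over their direction. Beyond elementary facts about convex sets, the proof uses only polar coordinates, Tonelli's theorem and Jensen's inequality.

## 1. Introduction

Fix $s\in(0,1)$ and let $\mathbb T=\mathbb R/2\pi\mathbb Z$. Let $K\subset\mathbb R^2$ be a convex body (compact, convex, with nonempty interior) of perimeter $2\pi$. Let $\gamma:\mathbb T\to\partial K$ be an arclength parametrization, and let $n(y)$ be the outer unit normal at $\gamma(y)$, which exists for almost every $y$. Put

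$$
H(x)=\int_{\mathbb T}\frac{\langle n(y),\gamma(y)-\gamma(x)\rangle}{|\gamma(y)-\gamma(x)|^{2+s}}\,dy,
\qquad
\mathscr W_{s,p}(\gamma)=\int_{\mathbb T}H(x)^p\,dx .
$$

The integrands are nonnegative by convexity. Up to a constant factor, $H$ is the nonlocal mean curvature of Caffarelli, Roquejoffre and Savin [3]. The scaling-invariant energy is $\mathscr W_s=\mathscr W_{s,1/s}$.

As in [6], let $X$ be the class of injective unit-speed $C^1$ curves $\gamma:\mathbb T\to\mathbb R^2$ that have a supporting line at each point. Every $\gamma\in X$ parametrizes the boundary of its convex hull $K$. Indeed, a circle does not embed in a line, so $K$ has interior points and $\partial K$ is a topological circle. The supporting lines force $\gamma(\mathbb T)\subset\partial K$. No point of $\partial K$ is omitted, because $\partial K$ minus a point is homeomorphic to a line.

**Theorem A** (Giacomin–Schikorra [6, Theorem 1.1]). *For every $s\in(0,1)$, the energy $\mathscr W_s$ has a minimizer in $X$.*

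Since the unit circle belongs to $X$, Theorem A follows from the case $p=1/s$ of the next statement, which is what we prove.

**Theorem B** (Döhrer–Dohmen [4, Theorem 1.3]). *Let $s\in(0,1)$ and $p\ge1$. For every convex body of perimeter $2\pi$,*

$$
\mathscr W_{s,p}(\gamma)\ \ge\ 2\pi\,\kappa_s^{\,p},
\qquad\text{where}\quad
\kappa_s=\int_0^\pi(2\sin\theta)^{-s}\,d\theta<\infty .
$$

*The unit circle attains equality.*

It is also shown in [4] that only circles attain equality. We recover this in Section 3.

### Previous proofs

Giacomin and Schikorra, following work on the subcritical case in [2], use the direct method. Their proof needs BMO and fractional Sobolev estimates, control of energy concentration, a self-avoidance theorem and a $C^1$ regularity theorem.

The simplest earlier proof that I know is that of Döhrer and Dohmen, which is part of a broader study of curves in $\mathbb R^n$. They bound $\mathscr W_{s,p}$ from below by a tangent-point energy, and that energy by further auxiliary functionals. To minimize these they prove a Fenchel-type theorem for the Gauss map

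$$
(x,t)\mapsto\frac{\gamma(x+t)-\gamma(x)}{|\gamma(x+t)-\gamma(x)|}
$$

[4, Theorem 1.4]. Their tools also include a reverse Hölder inequality and a sharp bound on the mean increments of circle-valued maps with monotone angle, such as the unit tangent of a convex curve [4, Section 2].

The case $p=1$ of Theorem B is an ingredient of the sharp fractional isoperimetric inequality in [8]. For tangent-point energies of hypersurfaces, see [5].

### What is new

The contribution is the proof. We hold the *direction* of the chord fixed and slide the chord across $K$. The direction is then just a variable of integration. We therefore need no tangent-point energy or auxiliary functional, no Fenchel-type theorem, and no information about how the tangent turns. The only inequality used besides Jensen's is

$$
z\le a+(z-a)_+ .
$$

The argument needs no smoothness, approximation or compactness, and it uses no result from [4] or [6].

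Several ingredients have precedents.

- The reduction to $p=1$ is as in [4].
- Comparing a chord with the chord of the circle that subtends the same arc length goes back to Lükő [9] and Abrams et al. [1]. They average over the starting point of the chord rather than its direction.
- The polar integral in Step 1 is familiar in convex geometry as a dual quermassintegral at a boundary point [10].
- Step 3 combines the bathtub principle [7, Theorem 1.14] with the averaging behind Cauchy's perimeter formula.

All of these are proved below in the form in which they are used.

## 2. Proof of Theorems A and B

The energy does not depend on the orientation, so let $\gamma$ run counterclockwise. Write $e_\theta=(\cos\theta,\sin\theta)$, and let

$$
\ell(x,\theta)=\int_{\mathbb R}\mathbf 1_K\big(\gamma(x)+re_\theta\big)\,dr
$$

be the length of the chord of $K$ through $\gamma(x)$ parallel to $e_\theta$. This is a Borel function, and it is $\pi$-periodic in $\theta$.

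### Step 1. The curvature is an integral over chords

We claim that at every $x$ where $\gamma'(x)$ exists and has length one, hence almost everywhere,

$$
H(x)=\int_0^\pi\ell(x,\theta)^{-s}\,d\theta=\frac12\int_0^{2\pi}\ell(x,\theta)^{-s}\,d\theta. \tag{1}
$$

After a rigid motion, $\gamma(x)=0$ and $\gamma'(x)=e_0$. The horizontal axis is then the only supporting line at $0$, and $K$ lies above it. For $x<y<x+2\pi$ write $\gamma(y)=r(y)e_{\theta(y)}$ with $r>0$ and $0\le\theta\le\pi$. The function $\theta$ is locally Lipschitz, and almost everywhere

$$
r^2\theta'=\det(\gamma,\gamma')=\langle n,\gamma\rangle\ge0 .
$$

So $H(x)=\int r^{-s}\theta'\,dy$, and $\theta$ is nondecreasing. Its limits at the two ends are $0$ and $\pi$, because $\gamma'(x)=e_0$.

Intervals on which $\theta=0$ or $\theta=\pi$ contribute nothing to the integral. If $0<\theta(y)<\pi$, the line $\mathbb Re_{\theta(y)}$ meets the interior of $K$. It therefore meets $\partial K$ only at $0$ and $\gamma(y)$, so $r(y)=\ell(x,\theta(y))$. The substitution $\theta=\theta(y)$ gives (1).

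For the unit circle, $\ell=2\sin\theta$ in these coordinates. Hence $H\equiv\kappa_s$ and $\mathscr W_{s,p}=2\pi\kappa_s^p$.

### Step 2. Label parallel chords by the arc length they cut off

Fix $\theta$ such that $\partial K$ contains no segment parallel to $e_\theta$. This excludes only countably many $\theta$, since $\partial K$ has finite length. Picture $e_\theta$ as pointing horizontally to the right.

Each horizontal line meets $\partial K$ at most twice. As such a line rises through $K$, the length of the boundary arc below it therefore increases continuously and strictly from $0$ to $2\pi$. So for each $t\in(0,2\pi)$, exactly one horizontal chord has an arc of length $t$ below it. Let $c(t,\theta)>0$ be the length of this chord, and let $A(t,\theta)\subset\mathbb T$ be the parameter interval of the arc.

Give both endpoints of this chord the label $t$. The points with label at most $t$ make up the arc $A(t,\theta)$, which has length $t$. Thus the label is uniformly distributed on $(0,2\pi)$, and for every Borel function $F\ge0$,

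$$
\int_{\mathbb T}F\big(\ell(x,\theta)\big)\,dx=\int_0^{2\pi}F\big(c(t,\theta)\big)\,dt. \tag{2}
$$

### Step 3. On average, these chords are no longer than those of the circle

Let $0<t<2\pi$ and $a=\cos(t/2)$. The arc runs from the left end of its chord to the right end. Using $z\le a+(z-a)_+$, we get

$$
c(t,\theta)=\int_{A(t,\theta)}\langle\gamma'(y),e_\theta\rangle\,dy
\ \le\ at+\int_{\mathbb T}\big(\langle\gamma'(y),e_\theta\rangle-a\big)_+\,dy\ =:\ h(t,\theta). \tag{3}
$$

The function $h$ is defined for all $\theta$ and is continuous in $(t,\theta)$. Since $\gamma'(y)$ is a unit vector, $\theta\mapsto\langle\gamma'(y),e_\theta\rangle$ is a translate of the cosine. Integrating first in $\theta$ shows that the mean of $h(t,\cdot)$ does not depend on the curve:

$$
\frac1{2\pi}\int_0^{2\pi}h(t,\theta)\,d\theta
=at+\int_{-t/2}^{t/2}(\cos\varphi-a)\,d\varphi
=2\sin\frac t2. \tag{4}
$$

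### Step 4. Jensen's inequality

Apply (1) and (2), then (3), and then Jensen's inequality for the convex function $z\mapsto z^{-s}$ together with (4). All integrands are nonnegative, so the order of integration may be exchanged:

$$
\begin{aligned}
\int_{\mathbb T}H\,dx
&=\frac12\int_0^{2\pi}\!\!\int_0^{2\pi}c(t,\theta)^{-s}\,dt\,d\theta\\
&\ge\frac12\int_0^{2\pi}\!\!\int_0^{2\pi}h(t,\theta)^{-s}\,d\theta\,dt\\
&\ge\pi\int_0^{2\pi}\Big(2\sin\frac t2\Big)^{-s}dt=2\pi\kappa_s .
\end{aligned}\tag{5}
$$

For $p\ge1$, Jensen's inequality now gives

$$
\mathscr W_{s,p}(\gamma)\ge2\pi\Big(\frac1{2\pi}\int_{\mathbb T}H\,dx\Big)^p\ge2\pi\kappa_s^p .
$$

By Step 1, the right side is the energy of the unit circle. This proves Theorem B, and with it Theorem A. ∎

## 3. Supplements

Nothing in this section is needed for Theorem A or Theorem B.

### 3.1. The formulation for sets

Giacomin and Schikorra also state their result for bounded convex sets with nonempty interior and $C^1$ boundary [6, Theorem 1.2]. There the energy is $\int_{\partial K}|H^s_{\partial K}|^{1/s}\,d\mathcal H^1$, where

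$$
H^s_{\partial K}(z)=\lim_{\varepsilon\downarrow0}\int_{|w-z|>\varepsilon}\frac{\mathbf 1_{K^c}(w)-\mathbf 1_K(w)}{|w-z|^{2+s}}\,dw .
$$

This energy is unchanged by taking closures and by dilations. So we may assume that $K$ is a convex body of perimeter $2\pi$.

Take $z=\gamma(x)=0$ in the coordinates of Step 1. For $0<\theta<\pi$ and $r>0$, pair the points $re_\theta$ and $-re_\theta$. Their contributions cancel if $r\le\ell(x,\theta)$. Otherwise both points lie outside $K$. The truncated integral is therefore

$$
\int_0^\pi\int_{\max\{\varepsilon,\ell(x,\theta)\}}^\infty 2r^{-1-s}\,dr\,d\theta
=\frac2s\int_0^\pi\max\{\varepsilon,\ell(x,\theta)\}^{-s}\,d\theta .
$$

By monotone convergence and (1), $H^s_{\partial K}(\gamma(x))=\frac2sH(x)$. Theorem B now shows that every disk is a minimizer, which proves [6, Theorem 1.2].

### 3.2. Uniqueness

Suppose that $\mathscr W_{s,p}(\gamma)=2\pi\kappa_s^p$. Then both inequalities in (5) are equalities. Since $z^{-s}$ is strictly convex and $h$ is continuous, the second equality gives $h(t,\theta)\equiv2\sin(t/2)$. The first then gives, for almost every $\theta$, that $c(t,\theta)=2\sin(t/2)$ for almost every $t$.

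In the polar coordinates of Step 1, the area of $K$ is $\frac14\int_0^{2\pi}\ell(x,\theta)^2\,d\theta$. Average this over $x$ and use (2) with $F(z)=z^2$:

$$
|K|=\frac1{8\pi}\int_0^{2\pi}\!\!\int_0^{2\pi}4\sin^2\frac t2\,dt\,d\theta=\pi .
$$

By the classical isoperimetric theorem, a convex body of perimeter $2\pi$ and area $\pi$ is a unit disk.

### 3.3. The key estimate does not use convexity

The inequality in (3) holds for any parameter interval of length $t$, and (4) uses only $|\gamma'|=1$. Combined with the idea from [4] of differentiating the chord direction at a fixed arc length, this yields the following bound. It is proved in [4] for convex curves and is part of a conjecture made there for general curves.

**Proposition.** *Let $\gamma:\mathbb T\to\mathbb R^2$ be an injective unit-speed $C^1$ curve, not necessarily convex, and put*

$$
k(x,y)=\frac{|\det(\gamma(y)-\gamma(x),\gamma'(y))|}{|\gamma(y)-\gamma(x)|^{2+s}} .
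$$

*Then $\iint_{\mathbb T^2}k\,dx\,dy\ge2\pi\kappa_s$.*

*Proof.* For $0<t<2\pi$ write $v_t(x)=\gamma(x+t)-\gamma(x)=\rho(x)e_{\phi(x)}$, with $\rho>0$ and $\phi\in C^1(\mathbb R)$. As in (3), $\rho\le h(t,\phi)$. Hence

$$
k(x,x+t)+k(x+t,x)\ge\frac{|\det(v_t,v_t')|}{\rho^{2+s}}=\rho^{-s}|\phi'|\ge h(t,\phi)^{-s}|\phi'| .
$$

The winding number of $v_t$ about $0$ is independent of $t$ by homotopy. It is odd, because $v_\pi(x+\pi)=-v_\pi(x)$. Thus $|\phi(2\pi)-\phi(0)|\ge2\pi$. By Jensen's inequality and (4), the integral of the right side over $x\in\mathbb T$ is therefore at least

$$
\int_0^{2\pi}h(t,\theta)^{-s}\,d\theta\ge2\pi\Big(2\sin\frac t2\Big)^{-s}.
$$

Integrating in $t$ gives $2\iint k\ge4\pi\kappa_s$. ∎

## References

1. A. Abrams, J. Cantarella, J. H. G. Fu, M. Ghomi and R. Howard, *Circles minimize most knot energies*, Topology 42 (2003), 381–394.
2. S. Blatt, G. Giacomin, J. Scheuer and A. Schikorra, *A fractional Willmore-type energy functional – subcritical observations*, 2023 MATRIX Annals, Springer, 2025, 5–27; arXiv:2306.16941.
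3. L. Caffarelli, J.-M. Roquejoffre and O. Savin, *Nonlocal minimal surfaces*, Comm. Pure Appl. Math. 63 (2010), 1111–1144.
4. E. Döhrer and A. Dohmen, *A Fenchel theorem for the Gauss maps and uniqueness of minimizers of nonlocal curvature energies*, arXiv:2604.02042 (2026).
5. A. Dohmen and H. von der Mosel, *Round hyperspheres uniquely minimize most tangent-point energies*, arXiv:2611.22920 (2026).
6. G. Giacomin and A. Schikorra, *Convex minimizing curves of the scaling-invariant nonlocal Willmore energy*, arXiv:2402.05267 (2024).
7. E. H. Lieb and M. Loss, *Analysis*, 2nd ed., American Mathematical Society, 2001.
8. X. Lin, D. Yang, S. Yang, W. Yuan and Y. Zhang, *A sharp planar fractional isoperimetric inequality*, arXiv:2609.19052 (2026).
9. G. Lükő, *On the mean length of the chords of a closed curve*, Israel J. Math. 4 (1966), 23–32.
10. E. Lutwak, D. Xi, D. Yang and G. Zhang, *Chord measures in integral geometry and their Minkowski problems*, Comm. Pure Appl. Math. 77 (2024); arXiv:2502.08082.
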